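\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Aleksandrov problem for surjections]{The Aleksandrov problem for surjections between Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Aleksandrov--Rassias problem, unit distance preserving maps, step-isometries, extreme points, random geometric graphs}
\subjclass[2020]{46B04, 46B20, 05C80}

\begin{abstract}
We determine the real Banach spaces on which every surjection that preserves the distance one in both directions is an affine isometry, and we describe these surjections on all other spaces. The first class contains every complex Banach space, and every smooth space and $L^1$-space of dimension at least three. The results extend to step-isometries between dense subsets, and show that generic countable dense sets are strongly non-Rado in every separable Banach space which is not a $G$-space.
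\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
In 1970 Aleksandrov \cite{alek} asked when a map that preserves a single distance must preserve all distances. Beckman and Quarles \cite{bq} had shown that this is always so for self-maps of a Euclidean space of finite dimension at least two. For normed spaces the question is known as the Aleksandrov, or Aleksandrov--Rassias, problem (cf. \cite{rassias,ding}). Rassias and \v{S}emrl \cite{rs} took up the form of the problem which corresponds to the Mazur--Ulam theorem. They considered a surjection $T$ between real normed spaces of dimension at least two such that
\begin{equation}\label{unit}
\|Tx-Ty\|=1\iff\|x-y\|=1,
\end{equation}
and proved that $T$ is a bijection which preserves every integer distance in both directions. By a theorem of Benz and Berens \cite{bb}, $T$ is then an isometry if its range is strictly convex. On the other hand, composition with the function $s\mapsto\lfloor s\rfloor+(s-\lfloor s\rfloor)^2$ is a bijection of $C([0,1],\R)$ which satisfies \eqref{unit} and is not an isometry. The problem is to decide which spaces carry such maps.

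The same problem arose in the theory of infinite random geometric graphs of Bonato and Janssen \cite{bj}. There one meets {\em step-isometries}, bijections between dense subsets which preserve the integer parts of distances. Balister, Bollob\'as, Gunderson, Leader and Walters \cite{bbglw} described them in finite dimensions, where step-isometries other than isometries exist exactly on the spaces with a one-dimensional $\ell^\infty$-summand. They deduced that almost all countable dense sets are strongly non-Rado (see Section \ref{sec6}) unless the space is $\ell^\infty_d$, and they asked about infinite dimensions. Bonato, Janssen and Quas \cite{bjq1,bjq2} showed that $c$, $c_0$ and $C[0,1]$ behave like $\ell^\infty_d$. Balogh, Walters and Zs\'ak \cite{bwz} singled out the question of the spaces in which step-isometries of dense subsets must be isometries, and answered it for a class which includes the strictly convex reflexive spaces. To our knowledge no answer for general Banach spaces has been given in either setting.

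In this paper we answer both questions for all real Banach spaces. Let us say that a real Banach space $X$ of dimension at least two has the {\em Aleksandrov property} if every surjection from $X$ onto a real normed space which satisfies \eqref{unit} is an affine isometry. We prove that, up to affine isometries, every step-isometry has the form
\[
p(Tx)=g_p(p(x)),
\]
where $p$ runs over the extreme points of the dual ball and the $g_p$ are homeomorphisms of $\R$ commuting with integer translations. Moreover $g_p$ is the identity unless $p$ spans an $L$-summand of $X^*$ (Theorem \ref{structure}). We obtain a necessary and sufficient condition for the Aleksandrov property, and show that the same condition settles the question for dense subsets (Theorem \ref{main}). It follows that the finite-dimensional criterion remains true in every space without an isometric copy of $c_0$. In general the answer has an arithmetic side: we exhibit preduals $X_\lambda$ of $\ell^1$, $0<\lambda<1$, which fail the property exactly when $1/\lambda$ is an integer. We also prove that a surjection between Banach spaces of dimension at least two with \eqref{unit} is a homeomorphism, and we extend the non-Rado theorems of \cite{bbglw,bwz} to all separable spaces other than $G$-spaces (Theorem \ref{rado}).

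Our starting point is the method by which Hatori \cite{hatori} proved the complex Mazur--Ulam property for uniform algebras. He recovers the value of an extreme functional at a point from the distances of the point to two opposite faces of the unit sphere. This turns an isometry of spheres into a norming family of scalar maps, which are then identified one at a time. We have only integer distances at our disposal, so we measure them from faces of very large spheres. The resulting scalar maps may be arbitrary homeomorphisms of the circle $\R/\Z$, and we identify them by Fourier analysis. Tingley's problem, with which \cite{hatori} is concerned, has since been answered in the preprint \cite{openai}. That theorem does not apply here, because \eqref{unit} does not make the restriction of $T$ to a sphere an isometry.

\section{Does a step-isometry act on each functional separately?}\label{sec2}
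Throughout the paper $X$ and $Y$ are nonzero real Banach spaces, and all measures are finite Radon measures. The closed unit ball $B(X^*)$ of the dual space carries the weak* topology, and $P$ is the set of its extreme points. Thus
\begin{equation}\label{norm}
\|x\|=\max_{p\in P}p(x),\qquad x\in X.
\end{equation}
Let $K$ be the weak* closure of $P$ and $K_0=K\setminus\{0\}$. We regard $X$ as a closed subspace of $C(K)$. A function $f$ on a subset of $X^*$ is {\em homogeneous} if $f(\lambda q)=\lambda f(q)$ whenever $\lambda\in\R$ and both $q$ and $\lambda q$ lie in its domain. The continuous homogeneous functions on $K$ form a closed subspace $H(K)$ of $C(K)$ which contains $X$. We say that $p\in P$ {\em spans an $L$-summand} if $X^*=\R p\oplus_1N$ for a closed subspace $N$.

\begin{definition}\label{def:step}
Let $D\subset X$ and $E\subset Y$ be dense subsets. A bijection $T:D\to E$ is a {\em step-isometry} if
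\begin{equation}\label{step}
\|Tx-Ty\|<k\iff\|x-y\|<k
\end{equation}
for all $x,y\in D$ and all integers $k\ge2$.
\end{definition}
The usual definition includes $k=1$. By Theorem \ref{structure} this makes no difference. The next lemma is due to Rassias and \v{S}emrl \cite{rs}; we recall a proof.

\begin{lemma}\label{rslemma}
Let $T:V\to V'$ be a surjection between real normed spaces which satisfies \eqref{unit}, where $\dim V\ge2$. Then $T$ is a step-isometry between the dense subsets $V$ and $V'$ of the completions.
\end{lemma}
\begin{proof}
If $x\ne y$, the point $x+(x-y)/\|x-y\|$ is at distance $1$ from $x$ but not from $y$. Hence $T$ is injective. It maps an infinite sphere onto a sphere, so $\dim V'\ge2$. It now suffices to express the relation $\|x-y\|<k$ in terms of the unit distance. As spheres are connected, $\|x-y\|\le2$ if and only if some point is at distance $1$ from both $x$ and $y$. Next, $\|x-y\|\le1$ if and only if $\|x-z\|\le2$ for every $z$ with $\|y-z\|=1$. So $T$ preserves the relation $\|x-y\|<1$ in both directions. Finally, $\|x-y\|<k$ if and only if $x$ and $y$ are joined by $k$ steps of length less than $1$.
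\end{proof}

We use the following stability theorem (cf. \cite{dilworth,sv}). Let $f:X\to Y$ satisfy $f(0)=0$,
\[
\sup_{x,y\in X}\bigl|\|f(x)-f(y)\|-\|x-y\|\bigr|<\infty\quad\text{and}\quad\sup_{y\in Y}d(y,f(X))<\infty.
\]
Then there is a surjective linear isometry $U:X\to Y$ such that $f-U$ is bounded. Its use for step-isometries goes back at least to \cite{bjq1}.

We call a step-isometry $T:D\to E$ {\em normalized} if $X=Y$, $0\in D$, $T0=0$ and $\sup_{x\in D}\|Tx-x\|<\infty$.

\begin{lemma}\label{normalize}
Let $T:D\to E$ be a step-isometry and $x_1\in D$. There is a surjective linear isometry $U:X\to Y$ such that $x\mapsto U^{-1}(T(x+x_1)-Tx_1)$ is a normalized step-isometry on $D-x_1$.
\end{lemma}
\begin{proof}
After translations we may assume that $x_1=0$ and $T0=0$. By \eqref{step}, $T$ changes distances by at most $2$. Extend $T$ to $X$ by giving it, at a point outside $D$, its value at some point of $D$ within distance $1$. The stability theorem applies to the extension.
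\end{proof}

Maps which act on each extreme functional separately are a source of step-isometries.

\begin{lemma}\label{converse}
\begin{itemize}
\item[i)] Let $T:D\to X$ satisfy $p(Tx)=g_p(p(x))$ for all $p\in P$ and $x\in D$, where each $g_p:\R\to\R$ is strictly increasing and $g_p(s+1)=g_p(s)+1$. Then $\|Tx-Ty\|-k$ and $\|x-y\|-k$ have the same sign for all $x,y\in D$ and $k\in\Z$.
\item[ii)] Let $\Psi:X\to X$ satisfy $p(\Psi x)=\phi_p(p(x))$ for all $p\in P$ and $x\in X$, where each $\phi_p$ is $1$-periodic and $\frac12$-Lipschitz. Then $x\mapsto x+\Psi x$ is a bijection of $X$ which satisfies \eqref{unit}. It is not an isometry if some $\phi_p$ is nonconstant.
\end{itemize}
\end{lemma}
\begin{proof}
In i) the numbers $p(Tx-Ty)-k$ and $p(x-y)-k$ have the same sign for every $p\in P$, and we apply \eqref{norm}. In ii) the map $\Psi$ is $\frac12$-Lipschitz by \eqref{norm}. So $x\mapsto x+\Psi x$ is bijective by the contraction principle, and it satisfies \eqref{unit} by i). If it is an isometry, it is affine by the Mazur--Ulam theorem. Then each $\phi_p$ is affine and periodic, hence constant.
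\end{proof}

In Section \ref{sec3} we show that every normalized step-isometry has the form in i). In Section \ref{sec4} we find out for which $p$ the map $g_p$ can differ from the identity. If there is no such $p$, then $T$ is the identity by \eqref{norm}.

\section{Integer distances to a remote face}\label{sec3}
An extreme functional need not support the unit ball. We therefore replace its face by a direction all of whose nearly norming functionals are close to it. The first lemma is a form of Choquet's lemma on slices. In the language of horofunctions it is contained in the work of Walsh \cite{walsh}.

\begin{lemma}\label{slice}
Let $p\in P$, let $A\subset X$ be finite and let $\varepsilon,R>0$. There is a unit vector $e\in X$ such that, for all sufficiently large $t$,
\[
\bigl|\,\|te+b+a\|-\|te+b\|-p(a)\bigr|\le\varepsilon,\qquad a\in A,\ \|b\|\le R.
\]
\end{lemma}
\begin{proof}
Let $Q$ be the convex hull of the finitely many compact convex sets $\{q\in B(X^*):\pm(q-p)(a)\ge\varepsilon\}$, $a\in A$. It is compact, and $p\notin Q$ because $p$ is extreme. By separation there are a unit vector $e$ and $\delta>0$ such that $q(e)\le1-\delta$ for all $q\in Q$.

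If $q\in B(X^*)$ norms $te+c$, then $q(e)\ge1-2\|c\|/t$. So for large $t$, uniformly in $a$ and $b$, a functional $q_1$ norming $te+b$ and a functional $q_2$ norming $te+b+a$ lie outside $Q$. The assertion follows from
\[
q_1(a)\le\|te+b+a\|-\|te+b\|\le q_2(a).\qedhere
\]
\end{proof}

From now until the end of the section $T:D\to E$ is a normalized step-isometry and $M=\sup_{x\in D}\|Tx-x\|$. Note that $T^{-1}$ is also normalized.

\begin{lemma}\label{onesided}
Let $q\in K$, $x,y\in D$ and $k\in\Z$. If $q(x-y)<k$, then $q(Tx-Ty)\le k$.
\end{lemma}
\begin{proof}
The functionals which violate the assertion form a weak* open set. So we may assume that $q=p\in P$. Let $0<\varepsilon<1$ be so small that $p(x-y)+3\varepsilon<k$. Choose $e$ by Lemma \ref{slice} for $A=\{x-y,Tx-Ty\}$ and $R=2M+1$. For a large integer $N$ put $t=N+\varepsilon$ and choose $z\in D$ with $\|y-z-te\|<\varepsilon$. Then $N<\|y-z\|<N+2\varepsilon$, and
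\[
\|x-z\|\le\|y-z\|+p(x-y)+\varepsilon<N+k.
\]
By \eqref{step} we have $\|Ty-Tz\|\ge N$ and $\|Tx-Tz\|<N+k$. As $\|Ty-Tz-te\|\le R$, Lemma \ref{slice} also gives
\[
p(Tx-Ty)\le\|Tx-Tz\|-\|Ty-Tz\|+\varepsilon<k+\varepsilon.
\]
Now let $\varepsilon\to0$.
\end{proof}

As in \cite{hatori}, two opposite inequalities of this kind combine to give an equation.

\begin{prop}\label{scalar}
For every $q\in K_0$ there is a unique increasing homeomorphism $g_q$ of $\R$ such that
\begin{equation}\label{basic}
q(Tx)=g_q(q(x)),\qquad x\in D.
\end{equation}
The function $\phi(q,s)=g_q(s)-s$ is continuous on $K_0\times\R$, is $1$-periodic in $s$, vanishes for $s=0$ and is bounded by $M$. Moreover
\begin{equation}\label{homog}
\phi(\lambda q,\lambda s)=\lambda\phi(q,s)\qquad\text{if }q,\lambda q\in K_0.
\end{equation}
\end{prop}
\begin{proof}
We first show that $q(x)\le q(y)$ implies $q(Tx)\le q(Ty)$. Suppose that $q(x)\le q(y)$ and $q(Tx)>q(Ty)$. Since $E$ is dense, there is $z\in D$ with
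\[
\|Tz-Tx\|<2,\qquad q(Tz)>q(Ty)+2\|q\|.
\]
Then $\|z-x\|<2$, so $q(z)<q(y)+2\|q\|$. Since $D$ is dense, there is $w\in D$ with $\|w-y\|<2$ and $q(w)>q(z)$. Lemma \ref{onesided} with $k=0$ and the inequality $\|Tw-Ty\|<2$ give
\[
q(Tz)\le q(Tw)<q(Ty)+2\|q\|,
\]
which is a contradiction.

The same holds for $T^{-1}$. Hence $q(x)\mapsto q(Tx)$ is a well-defined order isomorphism between two dense subsets of $\R$, and it extends uniquely to an increasing homeomorphism $g_q$. By Lemma \ref{onesided} and continuity, $s-s'\le k$ implies $g_q(s)-g_q(s')\le k$. Taking $k=1$ and $k=-1$ we get $g_q(s+1)=g_q(s)+1$. The equality $g_q(0)=0$, the bound and \eqref{homog} follow from \eqref{basic} and density.

To prove continuity, fix $(q,s)$ and $\varepsilon>0$. Choose $x,y\in D$ with
\[
q(x)<s<q(y),\qquad g_q(s)-\varepsilon<q(Tx),\qquad q(Ty)<g_q(s)+\varepsilon.
\]
For $(q',s')$ near $(q,s)$ we still have $q'(x)<s'<q'(y)$, so $g_{q'}(s')$ lies between $q'(Tx)$ and $q'(Ty)$. These two numbers are within $\varepsilon$ of $g_q(s)$ when $q'$ is near $q$.
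\end{proof}

\begin{cor}\label{homeo}
Every step-isometry from $X$ onto $Y$ is a homeomorphism.
\end{cor}
\begin{proof}
By Lemma \ref{normalize} and symmetry it suffices to prove that a normalized $T:X\to X$ is continuous at $0$. Suppose that $x_j\to0$ and $p_j(Tx_j)\ge\varepsilon>0$ with $p_j\in P$. The numbers $s_j=p_j(x_j)$ are positive, tend to $0$ and satisfy $g_{p_j}(s_j)\ge\varepsilon$. A cluster point $q\in K_0$ of $(p_j)$ would have $g_q(0)\ge\varepsilon$. Hence $p_j\to0$ in the weak* topology. By the uniform boundedness principle, applied to $p_j/s_j$, there is $y\in X$ with $p_j(y)\ge s_j$ for infinitely many $j$. For these $j$ we have $p_j(Ty)\ge\varepsilon$, which contradicts $p_j\to0$.
\end{proof}

\section{A necessary and sufficient condition for the Aleksandrov property}\label{sec4}
\begin{definition}\label{flexible}
Let $0\ne u\in X$ and $\Omega_u=\{q\in K:q(u)\ne0\}$. We call $u$ {\em flexible} if the following two conditions hold.
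\begin{itemize}
\item[(F1)] Every $f\in H(K)$ which vanishes outside $\Omega_u$ belongs to $X$.
\item[(F2)] There is a locally constant function $n:\Omega_u\to\{1,2,\dots\}$ such that $n(\lambda q)=n(q)/|\lambda|$ whenever $q,\lambda q\in\Omega_u$.
\end{itemize}
\end{definition}
If all points of $\Omega_u$ have norm one, then (F2) holds with $n=1$. For instance, every nonzero element of $C_0(L,\R)$ is flexible, and so is $e$ if $X=\R e\oplus_\infty X'$.

\begin{prop}\label{construct}
If $X$ has a flexible vector, then there is a bijection of $X$ which satisfies \eqref{unit} and is not an isometry.
\end{prop}
\begin{proof}
Let $u$ be flexible. Put
\[
\phi_q(s)=\frac1{4\pi}\min\Bigl\{\frac1{n(q)},|q(u)|\Bigr\}\sin(2\pi n(q)s),\qquad q\in\Omega_u,
\]
and $\phi_q=0$ for $q\in K\setminus\Omega_u$. Each $\phi_q$ is $1$-periodic and $\frac12$-Lipschitz. For $x\in X$ the function $q\mapsto\phi_q(q(x))$ is continuous on $\Omega_u$ and is dominated by $|q(u)|$, so it is continuous on $K$. It is homogeneous by (F2). By (F1) it is an element $\Psi x$ of $X$. As $\Omega_u$ meets $P$, Lemma \ref{converse} applies.
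\end{proof}

For the converse let $T$ be a normalized step-isometry, and let $\phi$ be as in Proposition \ref{scalar}. Then $q\mapsto\phi(q,q(x))$ is the element $Tx-x$ of $X$. So $\phi$ operates on $X$, and we exploit this through annihilating measures, as one does for functions that operate on a function algebra (cf. \cite{dlk}).

For $q\in K_0$ and $0\ne\tau\in\R$ put
\[
c(\tau q)=\lim_{R\to\infty}\frac{\tau}{2R}\int_{-R}^R\phi(q,s)e^{-2\pi i\tau s}\,ds.
\]
By \eqref{homog} this depends only on the functional $\tau q$. Periodicity gives
\begin{equation}\label{integral}
c(\tau q)\ne0\ \Longrightarrow\ \tau\in\Z,\qquad q\in K_0.
\end{equation}
For an integer $k\ne0$ the number $c(kq)/k$ is the $k$-th Fourier coefficient of $\phi(q,\cdot)$, and it depends continuously on $q\in K_0$. Integration by parts gives $2\pi i\,c(kq)=\int_0^1e^{-2\pi iks}\,dg_q(s)$. Since $g_q$ is increasing and $g_q(1)-g_q(0)=1$, we have $|c(kq)|\le1$.

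\begin{lemma}\label{fourier}
Let $x_0\in X$. Let $W$ be a weak* Borel set of nonzero multiples of points of $K_0$ which meets each line through $0$ at most once. Suppose that $c(r)\ne0$ and $r(x_0)>0$ for all $r\in W$, and put $\Omega=K_0\cap\R W$. Then
\[
\int_\Omega f\,d\mu=0
\]
for every bounded homogeneous Borel function $f$ on $\Omega$ and every real measure $\mu$ on $K$ which annihilates $X$.
\end{lemma}
\begin{proof}
By \eqref{integral}, for each $q\in\Omega$ there is exactly one integer $k(q)$ with $k(q)q\in W$. In particular $\Omega$ is a Borel set.

For $x\in D$ we have $\int_Kq(Tx-x)\,d\mu(q)=0$, that is,
\begin{equation}\label{annihilate}
\int_{K_0}\phi(q,q(x))\,d\mu(q)=0.
\end{equation}
By dominated convergence \eqref{annihilate} holds for all $x\in X$.

Let $\chi$ be a smooth function on $\R$ with support in $[a,b]\subset(0,\infty)$, and let $\theta$ be the integrable function with $\int\theta(t)e^{2\pi it\tau}dt=\chi(\tau)$. Approximating $\phi(q,\cdot)$ uniformly by its Fej\'er means, we get
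\[
\int\theta(t)\,\phi(q,q(x+tx_0))\,dt=\sum_{k\ne0}h_k(q)e^{2\pi ikq(x)},\qquad h_k(q)=\frac{c(kq)}k\chi(kq(x_0)).
\]
At most $b/|q(x_0)|$ of the numbers $h_k(q)$ are nonzero, and each of them has $|k|\ge a/|q(x_0)|$. Hence $\sum_k|h_k(q)|\le\|\chi\|_\infty b/a$ for all $q\in K_0$. Let $\nu_k$ be the image of the measure $h_k\mu|_{K_0}$ under $q\mapsto kq$. Then $\nu=\sum_k\nu_k$ converges in norm to a measure on $X^*$ with the weak* topology. By \eqref{annihilate} and Fubini's theorem,
\[
\int e^{2\pi ir(x)}\,d\nu(r)=0,\qquad x\in X.
\]
The map $r\mapsto e^{2\pi ir(\cdot)}$ is a continuous injection of $X^*$ into the compact dual group of the discrete group $X$. The image of $\nu$ has no nonzero Fourier coefficient, so it vanishes. As the injection is a homeomorphism on each compact set $kK$, it follows that $\nu=0$.

Extend $f$ homogeneously to the lines which meet $W$. Put $G=f/c$ on $W$ and $G=0$ elsewhere; this is a Borel function. For $q\in K_0$ the product $h_k(q)G(kq)$ equals $f(q)\chi(kq(x_0))$ if $q\in\Omega$ and $k=k(q)$, and it equals $0$ otherwise. Thus $G$ is integrable with respect to $\sum_k|\nu_k|$, and
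\[
0=\int G\,d\nu=\int_\Omega f(q)\,\chi\bigl(k(q)q(x_0)\bigr)\,d\mu(q).
\]
Since $k(q)q(x_0)>0$ on $\Omega$, the lemma follows when $\chi$ tends boundedly to $1$ on $(0,\infty)$.
\end{proof}

\begin{prop}\label{necessary}
Let $T$ be a normalized step-isometry and $p\in P$. Suppose that $g_p$ is not the identity. Then $p$ spans an $L$-summand, and $p(u)\ne0$ for some flexible vector $u$.
\end{prop}
\begin{proof}
The real function $\phi(p,\cdot)$ vanishes at $0$ but not identically. So there is a least integer $k_1\ge1$ with $c(k_1p)\ne0$. Fix $x_0\in X$ with $p(x_0)>0$.

Apply Lemma \ref{fourier} to $W=\{k_1p\}$, $\Omega=K_0\cap\R p$ and $f(\lambda p)=\lambda$. It shows that, for $\xi\in X^*$, the number $\pi(\xi)=\int_\Omega f\,d\mu$ is the same for all measures $\mu$ on $K$ which represent $\xi$. Thus $\pi$ is linear, $\pi(p)=1$, and $\mu|_\Omega$ represents $\pi(\xi)p$. Choosing $\mu$ with $\|\mu\|=\|\xi\|$ we get
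\[
|\pi(\xi)|+\|\xi-\pi(\xi)p\|\le|\mu|(\Omega)+|\mu|(K\setminus\Omega)=\|\xi\|.
\]
Hence $X^*=\R p\oplus_1\ker\pi$.

To construct $u$ we select a dominant frequency on the lines near $p$. Put $K^+=\{q\in K:q(x_0)>0\}$ and
\[
w_k(q)=|c(kq)|\,(kq(x_0))^{-\alpha},\qquad q\in K^+,\ k\ge1.
\]
Here $\alpha>0$ is chosen so that $(k_1/(k_1+1))^\alpha<|c(k_1p)|$. Then $w_{k_1}(p)>w_k(p)$ for all $k\ne k_1$. As $|c|\le1$, the map $q\mapsto(w_k(q))_k$ is continuous from $K^+$ into $c_0$. Let $d(q)$ be the difference between the largest and the second largest term of this sequence, counted with multiplicity. Then $d$ is continuous and $d(p)>0$. Where $d(q)>0$, the index $n(q)$ of the largest term is a locally constant function of $q$.

By \eqref{integral} the nonzero terms of the sequence are the numbers $|c(r)|r(x_0)^{-\alpha}$, where $r$ runs over the positive multiples of $q$ with $c(r)\ne0$. Therefore $d(q)$, and also the functional $n(q)q$ when $d(q)>0$, do not change if $q$ is replaced by a positive multiple in $K^+$. Extend $d$ and $n$ to $-K^+$ as even functions, and put
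\[
u(q)=q(x_0)\min\{1,d(q)\}\quad\text{if }q(x_0)\ne0,\qquad u(q)=0\quad\text{otherwise}.
\]
Then $u\in H(K)$, $u(p)>0$, and $n$ satisfies (F2) on the set where $u\neq0$.

Let $W=\{n(q)q:u(q)>0\}$. It is a union of relatively open subsets of the compact sets $kK$, $k\ge1$, and it satisfies the hypotheses of Lemma \ref{fourier} with $\Omega=\{u\ne0\}$. Hence a function $f\in H(K)$ which vanishes outside $\Omega$ is annihilated by every measure that annihilates $X$. By the Hahn--Banach theorem $f\in X$. In particular $u\in X$, and (F1) holds.
\end{proof}

Lemma \ref{normalize}, Propositions \ref{scalar} and \ref{necessary}, and Lemma \ref{converse} together describe all step-isometries.

\begin{theorem}\label{structure}
Let $D\subset X$ and $E\subset Y$ be dense and $x_1\in D$. A bijection $T:D\to E$ is a step-isometry if and only if there are a surjective linear isometry $U:X\to Y$ and increasing homeomorphisms $g_p$ of $\R$, with $g_p(0)=0$ and $g_p(s+1)=g_p(s)+1$, such that
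\[
p\bigl(U^{-1}(Tx-Tx_1)\bigr)=g_p\bigl(p(x-x_1)\bigr),\qquad x\in D,\ p\in P.
\]
In this case $\|Tx-Ty\|-k$ and $\|x-y\|-k$ have the same sign for all $k\in\Z$. If $g_p$ is not the identity, then $p$ spans an $L$-summand and does not annihilate all flexible vectors.
\end{theorem}

We can now answer the two questions of the introduction.

\begin{theorem}\label{main}
For a real Banach space $X$ of dimension at least two the following are equivalent.
\begin{itemize}
\item[i)] $X$ has the Aleksandrov property.
\item[ii)] Every step-isometry from a dense subset of $X$ onto a dense subset of a real Banach space extends to a surjective affine isometry.
\item[iii)] $X$ has no flexible vector.
\end{itemize}
These conditions hold whenever $X^*$ has no one-dimensional $L$-summand.
\end{theorem}
\begin{proof}
Suppose that iii) holds, or that $X^*$ has no one-dimensional $L$-summand. Then every $g_p$ in Theorem \ref{structure} is the identity, and $Tx=Tx_1+U(x-x_1)$ by \eqref{norm}. This is ii). By Lemma \ref{rslemma}, ii) implies i). By Proposition \ref{construct}, i) implies iii).
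\end{proof}

Condition ii) also covers incomplete normed spaces, since they are dense subsets of their completions.

\section{The case of the classical spaces}\label{sec5}
Every space considered in this section has real dimension at least two. We begin with the extension of the finite-dimensional criterion of \cite{bbglw}.

\begin{cor}\label{noc0}
Suppose that $X$ contains no isometric copy of $c_0$. Then $X$ fails the Aleksandrov property if and only if $X=\R e\oplus_\infty X'$ for some $e\ne0$ and some closed subspace $X'$.
\end{cor}
\begin{proof}
In such a decomposition $e$ is flexible. Conversely, let $u$ be flexible, and give $A=\{q/q(u):q\in\Omega_u\}$ the weak* topology. For a bounded continuous function $\beta$ on $A$, the function $q\mapsto q(u)\beta(q/q(u))$, extended by zero, belongs to $H(K)$ and hence to $X$.

If $A$ is infinite, then it contains infinitely many disjoint nonempty open sets, and it is completely regular. So $X$ contains a sequence of nonzero functions on $K$ which are pairwise disjointly supported. They span a copy of $c_0$, contrary to the hypothesis. Thus $A$ is finite. Taking for $\beta$ the indicator function of a point $p\in A$, we obtain $0\ne e\in X$ which vanishes on $K\setminus\R p$. Every element of $\ker p$ vanishes on $K\cap\R p$. Hence $X=\R e\oplus_\infty\ker p$.
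\end{proof}

\begin{cor}\label{classical}
The following spaces satisfy the conditions of Theorem \ref{main}:
\begin{itemize}
\item[i)] strictly convex Banach spaces and smooth Banach spaces;
\item[ii)] complex Banach spaces, regarded as real spaces;
\item[iii)] real $L^1$-spaces of dimension at least three.
\end{itemize}
\end{cor}
\begin{proof}
By Corollary \ref{noc0} a space with a flexible vector contains $\ell^\infty_2$ isometrically. This gives i).

For ii) and iii) suppose that $X^*=\R p\oplus_1N$ with $\|p\|=1$. Then every extreme point $q\ne\pm p$ of $B(X^*)$ lies in $N$, and so $\|p-q\|=2$. If $X$ is complex, the extreme point $q=p(i\,\cdot)$ has $\|p-q\|=\sqrt2$, a contradiction. If $X$ is an $L^1$-space, then $X^*$ is isometric to $C(L,\R)$ for an extremally disconnected compact space $L$ with at least three points, and we may assume that $p=1$. Partition $L$ into nonempty clopen sets $L_1,L_2,L_3$. The extreme points $1-2\cdot1_{L_j}$ lie in $N$ and their sum is $p$, again a contradiction.
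\end{proof}

For strictly convex spaces the Aleksandrov property was known \cite{bb,rs}, and the assertion on dense subsets was known in the reflexive case \cite{bwz}.

\begin{example}\label{cstar}
The self-adjoint part $X$ of a $C^*$-algebra $\mathcal A$ has the Aleksandrov property if and only if $\mathcal A$ has no nonzero commutative closed ideal. To see this, recall that $P$ consists of the pure states and their negatives.

Let $I\ne0$ be a commutative closed ideal, and let $0\ne u\in I$ with $0\le u\le1$. Every irreducible representation annihilates $I$ or is one-dimensional. Hence $u$ is central, and $\Psi x=\frac1{4\pi}u\sin(2\pi x)$ satisfies the hypotheses of Lemma \ref{converse} ii) with some $\phi_p$ nonconstant.

Conversely, let $T$ be a normalized step-isometry with $Tx\ne x$ for some $x$. A vector state of an irreducible representation of dimension at least two is a norm limit of other pure states, so it does not span an $L$-summand. By Theorem \ref{structure}, $Tx-x$ lies in the kernel of every such representation. The intersection of these kernels is a commutative closed ideal.
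\end{example}

The next example shows that (F2) cannot be omitted, and that the dual space alone does not decide the matter.

\begin{example}\label{tree}
Let $\Gamma$ be the tree of all finite sequences of positive integers, and write $\sigma^-$ for the predecessor of a nonempty $\sigma\in\Gamma$. For $0<\lambda<1$ let $X_\lambda$ be the closure in $\ell^\infty(\Gamma)$ of the functions which satisfy $x(\sigma)=\lambda x(\sigma^-)$ for all but finitely many $\sigma$. We claim that $X_\lambda^*=\ell^1(\Gamma)$, and that $X_\lambda$ has the Aleksandrov property if and only if $1/\lambda$ is not an integer.

The point evaluations $\delta_\sigma$ tend to $0$ in the weak* topology as the length $|\sigma|$ tends to infinity. The evaluations at the immediate successors of $\sigma$ tend to $\lambda\delta_\sigma$. It follows that the weak* closure of $\{\pm\delta_\sigma\}$ is the countable set
\[
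\{0\}\cup\{\pm\lambda^j\delta_\sigma:j\ge0,\ \sigma\in\Gamma\}.
\]
So every functional is an absolutely convergent sum $\sum a_\sigma\delta_\sigma$. Its norm is $\sum|a_\sigma|$, because values in $[-1,1]$ on a finite subtree extend to an element of the unit ball of $X_\lambda$. Thus $X_\lambda^*=\ell^1(\Gamma)$, and $K$ is the displayed set. A measure $\mu$ on $K$ which annihilates $X_\lambda$ satisfies $\sum_tt\,\mu\{t\delta_\sigma\}=0$ for each $\sigma$, and so it annihilates $H(K)$. Hence $X_\lambda=H(K)$, and (F1) holds for every $u$.

If $1/\lambda$ is an integer, then $u(\sigma)=\lambda^{|\sigma|}$ satisfies (F2) with $n(q)=1/|q(u)|$. Conversely, if $u$ is flexible and $q\in\Omega_u$, then $n(\lambda^jq)=n(q)\lambda^{-j}$ is an integer for every $j\ge0$. This forces $1/\lambda$ to be an integer.
\end{example}

\section{The case of random geometric graphs}\label{sec6}
Let $S$ be a countable dense subset of a separable Banach space $X$, and fix $0<\rho<1$. Join each pair of points of $S$ at distance less than $1$ by an edge with probability $\rho$, independently. Following \cite{bbglw}, the set $S$ is {\em Rado} if two independent graphs of this kind are almost surely isomorphic, and {\em strongly non-Rado} if they are almost surely non-isomorphic.

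Recall that a {\em $G$-space} is a Banach space isometric to a subspace of some $C(L,\R)$, $L$ compact, which is defined by a family of relations $f(s)=\lambda f(t)$. The space $H(K)$ is one. Every $G$-space is a predual of an $L^1$-space, so the finite-dimensional ones are the spaces $\ell^\infty_d$. Put
\[
Z=\{q\in K:q(u)=0\text{ for every flexible }u\}.
\]

\begin{lemma}\label{gspace}
If $X$ is not a $G$-space, then $Z\cap P\ne\emptyset$.
\end{lemma}
\begin{proof}
Consider the upward directed family of functions $v=|u_1|+\dots+|u_m|$ on $K$, where $m\ge0$ and the $u_j$ are flexible, repetitions being allowed. For $f\in H(K)$ put $f_v=\sgn(f)(|f|-v)^+$, which is again in $H(K)$. The difference $f_v-f_{v+|u|}$ vanishes outside $\Omega_u$. By (F1) and induction, $f-f_v\in X$. The positive and negative parts of $f_v$ decrease pointwise to those of $f1_Z$.

If $Z\subset\{0\}$, then $f_v\to0$ uniformly by Dini's theorem, and $X=H(K)$ is a $G$-space. So there is $x\in X$ with $\gamma=\max_{q\in Z}q(x)>0$. Every $\xi\in B(X^*)$ is represented by a probability measure $\mu$ on $K$. As $x_v\in X$, we have
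\[
\ell(\xi):=\lim_v\xi(x_v)=\int_Zq(x)\,d\mu(q)\le\gamma.
\]
Equality holds exactly when $\mu$ is carried by the compact set $Z_\gamma=\{q\in Z:q(x)=\gamma\}$. Since $\ell$ is affine, the closed convex hull of $Z_\gamma$ is a face of $B(X^*)$. Its extreme points lie in $P$, and they lie in $Z_\gamma$ by Milman's theorem.
\end{proof}

If $X$ is not a $G$-space, then $|x|_0=\sup_{p\in Z\cap P}|p(x)|$ is therefore a nonzero continuous seminorm on $X$.

\begin{theorem}\label{rado}
Let $X$ be a separable real Banach space which is not a $G$-space. Let $S$ be a countable dense subset such that $|x-y|_0\ne|x'-y'|_0$ for any four distinct points $x,y,x',y'$ of $S$. Then $S$ is strongly non-Rado.

The hypothesis on $S=\{x_1,x_2,\dots\}$ holds for a residual set of sequences in $X^{\N}$. It holds almost surely if the $x_j$ are independent samples from a Gaussian measure with full support.
\end{theorem}
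\begin{proof}
We first recall from \cite{bj,bbglw} why isomorphisms are step-isometries. Let $k\ge2$. Two points at graph distance at most $k$ are at distance less than $k$ in $X$. Conversely, two distinct points of $S$ at distance less than $k$ are joined by infinitely many chains of $k$ steps of length less than $1$ in $S$, with disjoint sets of intermediate points. Almost surely one of these chains is a path in the graph. Hence, almost surely, every isomorphism between two independent graphs on $S$ is a step-isometry $T:S\to S$.

A surjective linear isometry of $X$ preserves the set of flexible vectors, and so it preserves $|\cdot|_0$. By Theorem \ref{structure} we get $|Tx-Ty|_0=|x-y|_0$. By hypothesis $\{Tx,Ty\}$ meets $\{x,y\}$ whenever $x\ne y$. If $Tx\ne x$, it follows that $T$ fixes every $y\notin\{x,Tx,T^{-1}x\}$. Thus there are only countably many step-isometries of $S$. Each of them is an isomorphism of the two graphs with probability zero. Indeed, there are infinitely many pairs $\{x,y\}$ at distance less than $1$, and the edges at $\{x,y\}$ in the first graph and at $\{Tx,Ty\}$ in the second agree independently with probability $\rho^2+(1-\rho)^2<1$.

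As $|\cdot|_0$ is nonzero, each condition $|x_i-x_j|_0\ne|x_k-x_l|_0$ with distinct indices defines a dense open subset of $X^{\N}$. The sequences with dense range also form a residual set. Gaussian samples are almost surely dense, and it remains to see that the law of $|x_1-x_2|_0$ has no atoms. Its distribution function is log-concave \cite{borell} and positive on $(0,\infty)$, hence continuous there. There is no atom at $0$, because a closed hyperplane has measure zero.
\end{proof}

\section{Remarks}\label{sec7}
Surjectivity and the two directions in \eqref{unit} enter our argument from Lemma \ref{rslemma} on. We have proved nothing about maps which are not surjective, or which preserve the unit distance in one direction only. In particular we do not decide which finite-dimensional norms admit a Beckman--Quarles theorem.

Some hypothesis on $S$ is needed in Theorem \ref{rado}, since even $\ell^2$ contains Rado sets \cite{bwz}. The spaces $\ell^\infty_d$, $c$, $c_0$ and $C[0,1]$, in which suitably random sets are known to be Rado \cite{bj,bjq1,bjq2}, are all $G$-spaces. Not every $G$-space is of this kind. If $1/\lambda$ is not an integer, then the $G$-space $X_\lambda$ of Example \ref{tree} has no flexible vector, and the proof of Theorem \ref{rado} applies to it with the norm in place of $|\cdot|_0$. It would be interesting to know whether random dense sets in $X_{1/2}$ can be Rado.

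\begin{thebibliography}{99}
\bibitem{alek}
A.~D.~Aleksandrov,
\emph{Mappings of families of sets},
Soviet Math. Dokl. {\bf 11} (1970), 376--380

\bibitem{bbglw}
P.~Balister, B.~Bollob\'as, K.~Gunderson, I.~Leader and M.~Walters,
\emph{Random geometric graphs and isometries of normed spaces},
Trans. Amer. Math. Soc. {\bf 370} (2018), 7361--7389

\bibitem{bwz}
J.~Balogh, M.~Walters and A.~Zs\'ak,
\emph{Random geometric graphs in reflexive Banach spaces},
preprint, 2024

\bibitem{bq}
F.~S.~Beckman and D.~A.~Quarles,
\emph{On isometries of Euclidean spaces},
Proc. Amer. Math. Soc. {\bf 4} (1953), 810--815

\bibitem{bb}
W.~Benz and H.~Berens,
\emph{A contribution to a theorem of Ulam and Mazur},
Aequationes Math. {\bf 34} (1987), 61--63

\bibitem{bj}
A.~Bonato and J.~Janssen,
\emph{Infinite random geometric graphs},
Ann. Comb. {\bf 15} (2011), 597--617

\bibitem{bjq1}
A.~Bonato, J.~Janssen and A.~Quas,
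\emph{Geometric random graphs and Rado sets in sequence spaces},
European J. Combin. {\bf 79} (2019), 1--14

\bibitem{bjq2}
A.~Bonato, J.~Janssen and A.~Quas,
\emph{Geometric random graphs and Rado sets of continuous functions},
Discrete Anal. (2021)

\bibitem{borell}
C.~Borell,
\emph{Convex measures on locally convex spaces},
Ark. Mat. {\bf 12} (1974), 239--252

\bibitem{dlk}
K.~de Leeuw and Y.~Katznelson,
\emph{Functions that operate on non-self-adjoint algebras},
J. Analyse Math. {\bf 11} (1963), 207--219

\bibitem{dilworth}
S.~J.~Dilworth,
\emph{Approximate isometries on finite-dimensional normed spaces},
Bull. London Math. Soc. {\bf 31} (1999), 471--476

\bibitem{ding}
G.~G.~Ding,
\emph{On isometric extensions and distance one preserving mappings},
Taiwanese J. Math. {\bf 10} (2006), 243--249

\bibitem{hatori}
O.~Hatori,
\emph{The Mazur-Ulam property for uniform algebras},
Studia Math. {\bf 265} (2022), 227--239

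\bibitem{openai}
OpenAI,
\emph{A positive solution to Tingley's problem},
preprint, September 2026

\bibitem{rassias}
Th.~M.~Rassias,
\emph{Is a distance one preserving mapping between metric spaces always an isometry?},
Amer. Math. Monthly {\bf 90} (1983), 200

\bibitem{rs}
Th.~M.~Rassias and P.~\v{S}emrl,
\emph{On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance preserving mappings},
Proc. Amer. Math. Soc. {\bf 118} (1993), 919--925

\bibitem{sv}
P.~\v{S}emrl and J.~V\"ais\"al\"a,
\emph{Nonsurjective nearisometries of Banach spaces},
J. Funct. Anal. {\bf 198} (2003), 268--278

\bibitem{walsh}
C.~Walsh,
\emph{Hilbert and Thompson geometries isometric to infinite-dimensional Banach spaces},
Ann. Inst. Fourier (Grenoble) {\bf 68} (2018), 1831--1877
\end{thebibliography}
\end{document}
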